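\documentclass[]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{britton}{Britton's lemma}
\newtheorem*{frei}{Freiheitssatz}

\title{An elementary proof of the Margulis-Soifer theorem for one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Akhmedov and Mahmudov that a one-relator group has a maximal subgroup of infinite index exactly when it is not virtually solvable. The only results quoted in the proof are the Freiheitssatz and Britton's lemma. The same construction yields $2^{\aleph_0}$ maximal subgroups, which answers one of their questions.
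\end{abstract}

\section{Introduction}

Margulis and Soifer \cite{ms} proved that, among finitely generated linear groups, the virtually solvable ones are precisely those whose maximal subgroups all have finite index. The survey \cite{ggs} describes many later results of this kind. Akhmedov and Mahmudov \cite[Theorem 1]{am} recently added the following one.

\begin{thm}\label{thm:main}
Let $G$ be a one-relator group. Then $G$ has a maximal subgroup of infinite index if and only if $G$ is not virtually solvable.
\end{thm}

Their proof, the only one we know of, draws on a large body of theory. For three or more generators, it combines the Baumslag-Pride theorem \cite{bp} with the Margulis-Soifer theorem itself. For two generators, it starts from a trichotomy of Minasyan and Osin \cite{mo}. The resulting cases use the high transitivity theorems of \cite{ho} and \cite{fmms}, an analysis of generalized Baumslag-Solitar groups following \cite{bk}, the criterion of Genevois and Horbez \cite{gh} for a free-by-cyclic group to be acylindrically hyperbolic, and two lemmas of Minasyan and Valiunas \cite{mv}.

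\medskip

We prove Theorem \ref{thm:main} without any of these results. A non-cyclic finitely generated one-relator group is an HNN extension with free associated subgroups, and our case division is by whether this extension is ascending. The non-ascending case (Section \ref{sec:non}) is one application of Britton's lemma. The ascending case (Section \ref{sec:asc}) applies the same construction to the free base group and then keeps track of first letters of reduced words. The groups left over are cyclic or of the form $BS(1,q)=\langle a,t \mid tat^{-1}=a^q\rangle$ with $q\neq 0$, and we check them directly in Section \ref{sec:one}. In particular, the classification of solvable one-relator groups is not assumed.

\medskip

Several of the ideas have earlier sources. The strategy of finding a proper free subgroup that lies in no proper subgroup of finite index is that of \cite{ms}. Choosing its $n$-th generator outside the $n$-th member of a list of subgroups is a known way to obtain uncountably many maximal subgroups; see \cite{gg2}. The existence statement in the non-ascending case also follows from the work of Gelander and Glasner on groups acting on trees \cite{gg}; we replace their ping-pong construction with one explicit formula.

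In the ascending case, we change the stable letter as in \cite[Section 3]{am}, and we build a free product with it by an induction modeled on \cite[Lemma 5.2]{mv}. That lemma needs a non-trivial subgroup of the base that forms a free product with the whole image of the endomorphism, so it says nothing about automorphisms. The new step is Proposition \ref{prop:letter}, which removes this requirement and treats all injective endomorphisms at once. The first half of its proof is a simple form of the bounded cancellation argument of Thurston and Cooper \cite{cooper}.

\medskip

Question 4 of \cite{am} asks whether every non-solvable one-relator group has $2^{\aleph_0}$ maximal subgroups. One further paragraph, in Section \ref{sec:count}, gives the answer.

\begin{thm}\label{thm:count}
A one-relator group that is not virtually solvable has at least $2^{\aleph_0}$ maximal subgroups of infinite index. If it is countable, it has exactly $2^{\aleph_0}$.
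\end{thm}

\section{The case of a non-ascending extension}\label{sec:non}

In both cases, the maximal subgroup will come from a diagonal argument.

\begin{defn}
A sequence $Y_1,Y_2,\dots$ of non-empty generating sets of a group $G$ is \emph{scattered} if $\langle y_1,y_2,\dots\rangle\neq G$ for every choice of elements $y_n\in Y_n$.
\end{defn}

\begin{prop}\label{prop:diag}
A finitely generated group $G$ with a scattered sequence has a maximal subgroup of infinite index.
\end{prop}

\begin{proof}
Being finitely generated, $G$ has at most countably many proper subgroups of finite index, say $M_1,M_2,\dots$. Since $Y_n$ generates $G$, we can choose $y_n\in Y_n\setminus M_n$ (if the list has ended, take any $y_n\in Y_n$). The subgroup $\langle y_1,y_2,\dots\rangle$ is proper and $G$ is finitely generated, so Zorn's lemma places it in a maximal subgroup. This maximal subgroup is none of the $M_n$.
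\end{proof}

Let $\phi:A\to B$ be an isomorphism between subgroups of a group $H$, and let
\begin{equation}\label{eq:hnn}
G=\langle H,t \mid txt^{-1}=\phi(x),\ x\in A\rangle
\end{equation}
be the HNN extension. It is \emph{non-ascending} if $A\neq H$ and $B\neq H$. We use the following classical fact \cite[Section IV.2]{ls}.

\begin{britton}
The group $H$ embeds in $G$. A word $h_0t^{\pm1}h_1\cdots t^{\pm1}h_k$ with $k\geq1$ and $h_i\in H$ is non-trivial in $G$, provided it has no subword $th_it^{-1}$ with $h_i\in A$ and no subword $t^{-1}h_it$ with $h_i\in B$.
\end{britton}

\begin{prop}\label{prop:free}
Let $G$ be as in \eqref{eq:hnn}, let $X$ generate $H$, and let $h\in H\setminus(A\cup B)$. Put
\[
Y=\{t\}\cup\{txt : x\in X\},\qquad Y_n=t^nh\,Y\,h^{-1}t^{-n}\quad(n\geq1).
\]
Then each $Y_n$ generates $G$, and for every choice of $y_n\in Y_n$, the elements $y_1,y_2,\dots$ freely generate a free group of infinite rank.
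\end{prop}

\begin{proof}
The set $Y$ generates $G$, hence so do its conjugates. Write $y_n=t^nhz_nh^{-1}t^{-n}$ with $z_n\in Y$. If $k\geq1$, $n_i\neq n_{i+1}$ and $e_i\neq0$, then
\begin{equation}\label{eq:word}
y_{n_1}^{e_1}\cdots y_{n_k}^{e_k}
=t^{n_1}\,h\,z_{n_1}^{e_1}\,h^{-1}\,t^{n_2-n_1}\,h\,z_{n_2}^{e_2}\,h^{-1}\cdots h\,z_{n_k}^{e_k}\,h^{-1}\,t^{-n_k}.
\end{equation}
The right-hand side consists of blocks separated by single letters $h^{\pm1}$, each block being a non-zero power of an element of $Y$. Every block begins and ends with $t^{\pm1}$, and within a block all exponents of $t$ have the same sign. So the sign changes only across a letter $h^{\pm1}\notin A\cup B$. By Britton's lemma, the product is non-trivial.
\end{proof}

\begin{cor}\label{cor:non}
A non-ascending HNN extension $G$ of a finitely generated group has a scattered sequence and is not virtually solvable.
\end{cor}

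\begin{proof}
No group is a union of two proper subgroups, so there is an $h\in H\setminus(A\cup B)$. Apply Proposition \ref{prop:free} with $X$ finite. A free subgroup of infinite rank is not virtually solvable, and it is proper because $G$ is finitely generated.
\end{proof}

\begin{rem}\label{rem:free}
Let $F$ be a free group whose basis contains distinct letters $a$ and $b$. Proposition \ref{prop:free} applies to $F$ with $t=b$, $h=a$, $A=B=1$, and $X$ the basis with $b$ removed. The right-hand side of \eqref{eq:word} is then freely reduced, and $n_1\geq 1$. Hence every non-trivial element of $\langle y_1,y_2,\dots\rangle$ begins with the letter $b$.
\end{rem}

\section{The case of an ascending extension}\label{sec:asc}

In this section $F$ is a free group with a finite basis containing distinct letters $a$ and $b$, the endomorphism $\phi:F\to F$ is injective (possibly surjective), and
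\[
G=\langle F,t\mid txt^{-1}=\phi(x),\ x\in F\rangle .
\]
We identify elements of $F$ with reduced words and write $|x|$ for the length of $x$. We say that $x$ \emph{begins with} $v$ if $v$ is a prefix of $x$, allowing $x=v$. Signs matter: $a^{-1}$ does not begin with $a$.

\begin{prop}\label{prop:letter}
There is a $w\in F$ such that $w^{-1}\phi(x)w$ begins with $b^{-1}$ for every $x\neq1$ that does not begin with $a$.
\end{prop}

\begin{proof}
Let $\lambda$ be the largest length of the image of a basis letter. Since $\phi$ is injective, only finitely many $z\in F$ satisfy $|\phi(z)|\leq\lambda$. Choose $m$ greater than all their lengths, and put $v=\phi(a^m)\neq1$. We claim that
\begin{equation}\label{eq:cone}
\text{if $\phi(x)$ begins with $v$, then $x$ begins with $a$.}
\end{equation}
Let $p$ be the shortest prefix of $x$ such that $\phi(p)$ begins with $v$. Then $p\neq1$; let $p'$ be $p$ without its last letter. As $\phi(p')$ does not begin with $v$, the geodesic from $\phi(p')$ to $\phi(p)$ in the Cayley tree of $F$ passes through $v$. This geodesic has length at most $\lambda$, so
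\[
|\phi(a^{-m}p)|=|v^{-1}\phi(p)|\leq\lambda .
\]
Thus $p=a^mz$ with $|z|<m$. So $p$ begins with $a$, and \eqref{eq:cone} follows.

Now let $w$ be any reduced word that begins with $v$ and ends with $b$. Suppose that $x\neq1$ and that the non-trivial element $u=w^{-1}\phi(x)w$ does not begin with $b^{-1}$. We must show that $x$ begins with $a$. The positive powers of a non-trivial element of $F$ all have the same first letter, and their lengths tend to infinity. Choose $k\geq1$ with $|u^k|\geq|w|$. There is no cancellation between $w$ and $u^k$, and right multiplication by $w^{-1}$ removes at most $|w|$ letters from $wu^k$. Hence $\phi(x^k)=wu^kw^{-1}$ begins with $w$, and so with $v$. By \eqref{eq:cone}, $x^k$ begins with $a$, and therefore so does $x$.
\end{proof}

Fix such a $w$, and put $s=w^{-1}t$. Then $G=\langle F,s\rangle$, and
\[
\theta(x)=sxs^{-1}=w^{-1}\phi(x)w
\]
is an injective endomorphism of $F$.

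\begin{prop}\label{prop:product}
Let $U\leq F$ be a subgroup whose non-trivial elements all begin with $b$. Then the natural map $U*\langle s\rangle\to G$ is injective.
\end{prop}

\begin{proof}
Put $U_0=U$ and $U_{k+1}=\langle U,\theta(U_k)\rangle$. We show by induction that every non-trivial element of $U_k$ begins with $b$ or $b^{-1}$, and that
\begin{equation}\label{eq:product}
U_k=U*\theta(U)*\dots*\theta^k(U).
\end{equation}
Both statements hold for $k=0$. Assume them for $k$. By Proposition \ref{prop:letter}, the non-trivial elements of $\theta(U_k)$ begin with $b^{-1}$. So do their inverses, hence they end with $b$. Likewise, the non-trivial elements of $U$ begin with $b$ and end with $b^{-1}$. An alternating product of elements of these two kinds has the form
\[
\cdots(b\cdots b^{-1})(b^{-1}\cdots b)(b\cdots b^{-1})\cdots,
\]
and nothing cancels. It is therefore non-trivial and begins with $b$ or $b^{-1}$. In particular $U_{k+1}=U*\theta(U_k)$, and the injectivity of $\theta$ gives \eqref{eq:product} for $k+1$.

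There is a homomorphism $G\to\mathbb Z$ that kills $F$ and sends $s$ to $1$. So an element of the kernel of $U*\langle s\rangle\to G$ has exponent sum zero in $s$. After conjugation by a power of $s$, it lies in $U*sUs^{-1}*\dots*s^kUs^{-k}$ for some $k$. By \eqref{eq:product}, it is trivial.
\end{proof}

\begin{cor}\label{cor:asc}
The group $G$ has a scattered sequence and is not virtually solvable.
\end{cor}

\begin{proof}
Let $Y_1,Y_2,\dots$ be the generating sets of $F$ from Remark \ref{rem:free}. For any choice of $y_n\in Y_n$, the group $U=\langle y_1,y_2,\dots\rangle$ is free of infinite rank, and its non-trivial elements begin with $b$. By Proposition \ref{prop:product}, $\langle s,y_1,y_2,\dots\rangle\cong U*\mathbb Z$ is also free of infinite rank, so it is not $G$. Hence the generating sets $Y_n\cup\{s\}$ of $G$ form a scattered sequence. Finally, $G$ is not virtually solvable because it contains $F$.
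\end{proof}

\section{Maximal subgroups of one-relator groups}\label{sec:one}

We recall Magnus's theorem \cite[Section IV.5]{ls}, and the splitting that Moldavanskii \cite{mold} derived from it. The standard derivation is included for completeness.

\begin{frei}
Let $r$ be a cyclically reduced word in the letters of a set $X$. A subset of $X$ that omits a letter occurring in $r$ freely generates a free subgroup of $\langle X\mid r\rangle$.
\end{frei}

\begin{prop}\label{prop:split}
A group $G=\langle t,x_1,\dots,x_k\mid r\rangle$ with $k\geq1$ is an HNN extension of a finitely generated group $H$ whose associated subgroups $A$ and $B$ are free of finite rank.
\end{prop}

\begin{proof}
Changes of basis in $t$ and $x_1$ carry out the Euclidean algorithm on their exponent sums in $r$, so we may assume that $t$ has exponent sum zero. Then $r$ is a word in the elements $x_{j,i}=t^ix_jt^{-i}$. After conjugating $r$, we may assume that this word $r'$ is cyclically reduced and that the least index $i$ occurring in it is $0$. Let $m$ be the greatest such index, with $m=0$ if $r'$ is empty. Put
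\[
H=\langle x_{j,i}\ (1\leq j\leq k,\ 0\leq i\leq m)\mid r'\rangle .
\]
By the Freiheitssatz, the subgroups $A=\langle x_{j,i}: i<m\rangle$ and $B=\langle x_{j,i}: i>0\rangle$ of $H$ are free on the given generators (both are trivial if $m=0$). So $x_{j,i}\mapsto x_{j,i+1}$ defines an isomorphism $\phi:A\to B$. Eliminating the generators $x_{j,i}$ with $i>0$ from \eqref{eq:hnn} returns the presentation of $G$.
\end{proof}

The next fact is also well known.

\begin{prop}\label{prop:bs}
If $G$ is cyclic, or $G=BS(1,q)$ with $q\neq0$, then $G$ is solvable and its maximal subgroups have finite index.
\end{prop}

\begin{proof}
The cyclic case is clear. Otherwise $G=R\rtimes\langle t\rangle$, where $t$ acts on $R=\mathbb Z[1/q]$ as multiplication by $q$; this group is solvable. Let $M$ be a maximal subgroup. If $R\leq M$, we are reduced to the cyclic group $G/R$. If not, then $G=RM$. The subgroup $I=R\cap M$ is normalized by $R$ and by $M$, hence by $t$, so it is an ideal of $R$. If $I=0$, then a prime $p\nmid q$ gives $M\lneq(pR)M\lneq G$, which is impossible. Non-zero ideals of $R$ have finite index, so $[G:M]=[R:I]$ is finite.
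\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $G=\langle X\mid r\rangle$. If $|X|\leq1$, then $G$ is cyclic and Proposition \ref{prop:bs} applies.

If $2\leq|X|<\infty$, split $G$ as in Proposition \ref{prop:split}. If the extension is non-ascending, Corollary \ref{cor:non} applies. Otherwise, replacing $t$ by $t^{-1}$ if necessary, we have $H=A$, so $H$ is free of finite rank. In rank $0$ or $1$, the group $G$ is $\mathbb Z$ or $BS(1,q)$, and Proposition \ref{prop:bs} gives the result. In rank at least $2$, Corollary \ref{cor:asc} applies. Whenever one of the two corollaries applies, $G$ is not virtually solvable, and it has a maximal subgroup of infinite index by Proposition \ref{prop:diag}.

If $X$ is infinite, choose two generators that do not occur in $r$ and kill all the others. This maps $G$ onto the free group $F_2$, so $G$ is not virtually solvable. The group $F_2$ has a maximal subgroup of infinite index by the previous paragraph, and its preimage is such a subgroup of $G$.
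\end{proof}

\section{The number of maximal subgroups}\label{sec:count}

The proof of Proposition \ref{prop:diag} works for any countable list of proper subgroups, so it already gives uncountably many maximal subgroups. Akhmedov \cite{note} has shown that a countable group with uncountably many maximal subgroups has $2^{\aleph_0}$ of them. Here one can also count directly. We follow the idea of Gelander and Meiri \cite{gm} of finding many proper subgroups that together generate the group, and we use Hausdorff's construction of independent families.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:count}}]
A countable group has at most $2^{\aleph_0}$ subgroups, so only the lower bound needs proof. By taking preimages from $F_2$ as above, we may assume that $G$ has a finite one-relator presentation. Then Corollary \ref{cor:non} or Corollary \ref{cor:asc} applies. In both proofs, the sets of the scattered sequence all have the same finite size $d$. Write them as $\{y_{n,1},\dots,y_{n,d}\}$.

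Let $f_1,f_2,\dots$ list the functions $\{0,1\}^{\mathbb N}\to\{1,\dots,d\}$ that depend on only finitely many coordinates. For each $\xi\in\{0,1\}^{\mathbb N}$, choose a maximal subgroup $M_\xi$ containing the proper subgroup $\langle y_{n,f_n(\xi)}: n\geq1\rangle$. Distinct points $\xi_1,\dots,\xi_d$ are told apart by finitely many coordinates, so some $f_n$ satisfies $f_n(\xi_i)=i$ for all $i$. Then $M_{\xi_1}\cup\dots\cup M_{\xi_d}$ contains the generating set $\{y_{n,1},\dots,y_{n,d}\}$, so these $d$ subgroups are not all equal. Thus the map $\xi\mapsto M_\xi$ has finite fibers, and its image has cardinality $2^{\aleph_0}$. At most countably many subgroups in the image have finite index.
\end{proof}

\section{Questions}

Since our maximal subgroups come from Zorn's lemma, the method says nothing about their being free or finitely generated, and it does not address Questions 1--3 of \cite{am}. It does suggest two other questions.

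\medskip

{\bf Question 1.} Suppose that a finitely generated group $H$ has a scattered sequence. Must every ascending HNN extension of $H$ have one?

Corollary \ref{cor:asc} gives a positive answer when $H$ is free.

\medskip

{\bf Question 2.} Does every finitely generated group with uncountably many maximal subgroups have a scattered sequence?

\end{document}
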